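\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An explicit sequence in $M\setminus L$ converging to $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lima, Matheus, Moreira and Vieira introduced an explicit sequence $(m_k)$ in the Markov spectrum $M$ which decreases to $3$. They showed that its first four terms lie outside the Lagrange spectrum $L$ and conjectured that all of them do. We prove this for all but finitely many $k$.

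For large $k$ we also find the asymptotic length of the gap of $L$ containing $m_k$, and we show that this gap meets $M$ in a set of positive Hausdorff dimension. The new ingredient is an arithmetic restriction on the fractional part of $1/(\lambda-3)$ for $\lambda\in M$ close to $3$.
\end{abstract}

\maketitle

\section{Introduction}

The Lagrange spectrum $L$ and the Markov spectrum $M\supset L$ record how badly irrational numbers can be approximated by rationals, and how far indefinite binary quadratic forms can stay from zero. By Markov's theorem they agree below $3$. We refer to Cusick and Flahive \cite{CF} for the classical theory.

Freiman \cite{Fr} found the first points of $M\setminus L$, near $3.11$. His method was developed by Flahive \cite{Fl} and later by Matheus and Moreira \cite{MM}. In 2019, Lima, Matheus, Moreira and Vieira \cite{LMMV} applied it to an explicit sequence $m_k\in M$ decreasing to $3$. They proved that $m_k\notin L$ for $k\le4$, by a separate case analysis for each $k$, and proposed that the same holds for every $k$.

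The equality $\inf(M\setminus L)=3$ was then obtained by Erazo and the same four authors \cite{ELMMV}, together with a lower bound for the dimension of $(M\setminus L)\cap(3,3+\eps)$. Their proof is probabilistic: it applies to most words of a large family, but to no prescribed word. As they explain, it leaves the conjecture about $m_k$ open for $k\geq5$.

In this paper we settle that conjecture for all large $k$. We begin by fixing the notation.

\subsection{Words and spectra}

For $\theta=(\theta_n)\in(\mathbb{N}^*)^{\Z}$ put
$$\lambda_i(\theta)=[\theta_i;\theta_{i+1},\dots]+[0;\theta_{i-1},\theta_{i-2},\dots],\qquad m(\theta)=\sup_{i\in\Z}\lambda_i(\theta).$$
We use the following classical facts (see \cite[Chapters 1 and 3]{CF}). The set $M$ consists of the finite values $m(\theta)$, and each of them is realized by a word with $m(\theta)=\lambda_0(\theta)$. The values of periodic words form a dense subset of the closed set $L$. If $x=-[0;\theta_{-1},\theta_{-2},\dots]$ and $y=[\theta_0;\theta_1,\dots]$, then $(y-x)/m(\theta)$ is the infimum of $|(p-qx)(p-qy)|$ over $(p,q)\in\Z^2\setminus\{0\}$. Consequently,
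\begin{equation}\label{e.perron}
|g(x)-g(y)|\le m(\theta)\quad\text{for all } g\in\PSL.
\end{equation}
Finally, $m(\theta)<\sqrt{12}$ forces $\theta\in\{1,2\}^{\Z}$, and we only consider such words.

As in \cite{LMMV}, $2_n$ stands for $n$ consecutive letters $2$, a bar denotes infinite repetition, and an asterisk marks position $0$. The transpose of $\theta$ is $(\theta_{-n})$.

\subsection{Statement of the main result}

Let $\om_k=2_{2k}1_22_{2k+1}1_22_{2k+2}1_2$, let $\theta(\om_k)$ be the periodic word with period $\om_k$, and let
$$\gamma_k=\overline{\om_k}\;2_{2k}1_22^*2_{2k}1_22_{2k+2}1_2\;\om_k\;\overline{2}$$
be the word called $\gamma_k^1$ in \cite{LMMV}. We write
$$m_k=m(\gamma_k),\qquad \ell_k=m(\theta(\om_k)),\qquad \rho=1+\sqrt2.$$
We shall see that $m_k-3\sim\frac83\rho^{-4k-3}$.

\begin{theorem}\label{t.A}
There is $k_0$ such that $m_k\in M\setminus L$ for every $k\geq k_0$. For these $k$, the point $\ell_k$ is isolated in $L$, and the connected component of $\R\setminus L$ containing $m_k$ is an interval $(\ell_k,\ell_k')$. As $k\to\infty$,
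$$m_k-\ell_k\sim\frac{(m_k-3)^6}{486\sqrt2\,\rho^4},\qquad \ell_k'-\ell_k\sim\frac{2(m_k-3)^5}{81\rho^9},$$
and
$$\dim_H\big(M\cap(\ell_k,\ell'_k)\big)\geq(1-o(1))\frac{\log k}{4k\log\rho}.$$
\end{theorem}

\begin{remark}
Our proof uses a compactness argument and gives no value for $k_0$. The conjecture therefore remains open for the finitely many $k$ with $5\le k<k_0$.
\end{remark}

\begin{remark}
Positive dimension inside the gap of $m_k$ was suggested, for $k\le4$, in \cite{LMMV}. By \cite{EGMR}, the dimension of $M\cap(3,3+\eps)$ is asymptotic to $2\log|\log\eps|/|\log\eps|$. Thus the single gap $(\ell_k,\ell_k')$ carries, asymptotically, at least half of the dimension of $M\cap(3,m_k)$.
\end{remark}

\subsection{Why does local uniqueness hold?}

The scheme of \cite{Fr,Fl,MM,LMMV} has two steps. \emph{Local uniqueness} says that a word with $m(\theta)=\lambda_0(\theta)$ very close to $\ell_k$ agrees, up to transposition, with $\theta(\om_k)$ on a central window. \emph{Replication} then propagates the agreement to a half-line. Replication was proved for every $k$ in \cite{LMMV}. The difficulty with local uniqueness is that every Markov number produces its own families of words with values slightly above $3$. The number of families competing with $\gamma_k$ grows with $k$, and any one of them might hit $m_k$ by accident.

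We exclude all these accidents at once by looking at $1/(\lambda-3)$ modulo $1$. A short computation gives
$$\frac1{m_k-3}\equiv-\frac1{3\rho^3}+O(m_k-3)\pmod 1.$$
On the other hand, we show that an irrational algebraic number can appear in this position only if it lies in $\Q(\sqrt{9a^2-4})$, where $a$ is a Markov number attached to the competing word. This field must then be $\Q(\sqrt2)$. A valuation at a prime dividing $9a^2-4$ forces $a=2$, and the remaining competitors are easy to handle.

The same restriction has the following consequence, where $\|\cdot\|$ is the distance to $\Z$.

\begin{theorem}\label{t.B}
Let $\chi$ be a real algebraic number lying in none of the fields $\Q(\sqrt{9a^2-4})$, $a$ a Markov number, and let $c>0$. Then
$$\Big\|\frac1{\lambda-3}-\chi\Big\|>(\lambda-3)^c$$
for every $\lambda\in M\cap(3,\infty)$ sufficiently close to $3$.
\end{theorem}

Competing words are organized by means of the Markov fractions of Springborn \cite{Sp}. These are the exceptional slopes of Dr\'ezet and Le Potier \cite{DLP} (see \cite{Ve}), and the intervals around them are the gaps in McShane's identity \cite{Mc}. We also borrow two familiar Diophantine devices. One is Pisot's observation that a large power of a quadratic unit is close to its trace. The other is the truncated geometric expansion of a quotient of power sums, as in Corvaja and Zannier \cite{CZ}. The only Diophantine inequality needed is Liouville's.

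\subsection{Organization of the paper}

Section \ref{s.prelim} computes the Markov values of words with long blocks of $2$'s, and Section \ref{s.rep} gives a sharp form of replication for large $k$. Section \ref{s.gaps} deals with Markov fractions. The arithmetic restriction and Theorem \ref{t.B} are proved in Section \ref{s.frac}. We deduce local uniqueness in Section \ref{s.unique} and Theorem \ref{t.A} in Section \ref{s.proof}.

\section{Preliminaries}\label{s.prelim}

Throughout, $k$ is large, implied constants are independent of $k$, and
$$\sigma=\rho^{-2},\qquad r=-\sigma,\qquad \delta=\sigma^{2k+2},\qquad D_j=\frac{2\sqrt2\,\delta}{3\sigma}\Big(\frac{8\delta}{9}\Big)^j.$$

\subsection{Long blocks}

Put
$$\psi(z)=\frac{\rho-z}{z+\rho^{-1}},\qquad S(t)=\frac{t}{1+t},\qquad H(t)=\frac{1-3t}{3-t}.$$
The following identities between M\"obius maps are checked directly:
\begin{equation}\label{e.id}
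\begin{gathered}
z=\rho-2\sqrt2\,S(\psi(z)),\qquad [2;2,z]+[0;1,1,z]=3,\\
\psi([2;z])=r\psi(z),\qquad \psi([1;1,z])=H(\psi([2;z])).
\end{gathered}
\end{equation}
Since $\psi([1,2])=[\sigma,1]$, a continued fraction $z$ with entries in $\{1,2\}$ that starts with exactly $n$ letters $2$ satisfies $|z-\rho|\asymp\sigma^n$. A \emph{block} is a maximal run of $2$'s, possibly infinite.

\begin{lemma}\label{l.long}
Suppose that $m(\theta)\le3+O(\delta)$ and that $\theta$ has a block of length at least $2k-O(1)$. Then each end of this block is followed, outwards, by $1_2$ and by another block of length at least $2k-O(1)$.
\end{lemma}

\begin{proof}
By symmetry we consider a right end. The string $22^*12$ gives $\lambda_0>\frac83+\frac25>3.06$, so the block is followed by $1_2$. Let $z$ be the continued fraction read rightwards after this $1_2$, and let $u=\rho+O(\delta)$ be the one read leftwards from the last letter of the block. By \eqref{e.id}, the values of $\lambda_i$ at the two letters adjacent to $1_2$ are $3+u-[2;2,z]$ and $3+z-[2;2,u]$. The map $z\mapsto[2;2,z]$ fixes $\rho$, and it is increasing and bi-Lipschitz on $[1,3]$. The first value therefore gives $z\geq\rho-O(\delta)$, and the second gives $z\le\rho+O(\delta)$.
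\end{proof}

We now consider words which are locally of the form
$$\dots2_{n_{-1}}1_22_{n_0}1_22_{n_1}\dots,\qquad n_i\geq2k-O(1),$$
where the list stops if it reaches an infinite block. Each estimate below involves only a bounded number of consecutive blocks. By Lemma \ref{l.long}, it thus applies near any block of length at least $2k-O(1)$ in a word with $m(\theta)\le3+O(\delta)$.

Give block $i$ the weight $e_i=r^{n_i-2k-1}$, with $e_i=0$ if $n_i=\infty$. Weights belong to the set $\mathcal W=\{r^n:n\in\Z\}\cup\{0\}$, whose nonzero points are isolated. Let
$$R_i^{\pm}=\psi([2;2_{n_i},1_2,2_{n_{i\pm1}},1_2,\dots]).$$
This vanishes if the block is infinite in the direction concerned. Otherwise, by \eqref{e.id},
\begin{equation}\label{e.rec}
R_i^\pm=\delta e_iH(R^\pm_{i\pm1})=\tfrac13\delta e_i+O(\delta^2).
\end{equation}
Let $\Lambda_i$ and $\Lambda_i'$ be the values of $\lambda$ at the first and the last letter of block $i$. Again by \eqref{e.id},
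\begin{equation}\label{e.Lambda}
\Lambda_i=3+2\sqrt2\,\big(S(rR^-_{i-1})-S(R_i^+/r)\big),
\end{equation}
and symmetrically for $\Lambda_i'$. Hence
\begin{equation}\label{e.first}
\begin{aligned}
\Lambda_i&=3+D_0\big(e_i-\sigma^2e_{i-1}+O(\delta)\big),\\
\Lambda_i'&=3+D_0\big(e_i-\sigma^2e_{i+1}+O(\delta)\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{l.crit}
Let $\theta$ consist of blocks of length at least $2k$ separated by $1_2$. Call an end of a block of length $2k+1$ \emph{critical} if it faces a block of length $2k$. If $\theta$ has a critical end, then $m(\theta)$ is the supremum of $\lambda_i(\theta)$ over the critical ends.
\end{lemma}

\begin{proof}
We have $\lambda_i<3$ at every letter $1$ and in the interior of every block. All weights lie in $\{-\sigma^{-1},1\}\cup[-\sigma,\sigma^2]$. For two such weights, $e-\sigma^2e'$ equals $1+\sigma$ if $(e,e')=(1,-\sigma^{-1})$, and is at most $1+\sigma^3$ otherwise. Now apply \eqref{e.first}.
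\end{proof}

\subsection{The value $\ell_k$}

Number the blocks of $\theta(\om_k)$ so that $n_0=2k+1$. Their weights are
$$\bar e_i=1,\ r,\ r^{-1}\qquad\text{for } i\equiv0,\ 1,\ 2\pmod3,$$
and $\ell_k=\Lambda_0$ by Lemma \ref{l.crit}.

\begin{lemma}\label{l.ell}
We have
$$\frac1{\ell_k-3}=\frac38\rho^{4k+3}-\frac14-\frac1{3\rho^3}+O(\delta)\equiv-\frac1{3\rho^3}+O(\delta)\pmod1.$$
\end{lemma}

\begin{proof}
Both $R_1^+$ and $R_{-2}^-$ equal $-\sigma\delta/3+O(\delta^2)$, and $H(t)=\frac13-\frac89t+O(t^2)$. With $H_0=\frac13+\frac8{27}\sigma\delta$, we get
$$u:=rR^-_{-1}=\delta H_0+O(\delta^3),\qquad v:=R_0^+/r=-\rho^2\delta H_0+O(\delta^3).$$
Since $1+\rho^2=2\sqrt2\rho$ and $1-\rho^2=-2\rho$, formula \eqref{e.Lambda} gives
$$\frac1{\ell_k-3}=\frac{(1+u)(1+v)}{2\sqrt2(u-v)}=\frac1{8\rho\delta H_0}-\frac14+O(\delta),$$
which is the first assertion. The numbers $T_k=\rho^{4k+3}-\rho^{-4k-3}$ satisfy $T_{-1}=-2$, $T_0=14$ and $T_{k+1}=34T_k-T_{k-1}$. They are therefore integers congruent to $6$ modulo $8$, and $\frac38T_k-\frac14\in\Z$.
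\end{proof}

\subsection{Comparison with the periodic word}

For a word with long blocks, put $\Delta_i=e_i-\bar e_i$.

\begin{lemma}\label{l.comp}
Fix $j\geq0$. If $i\equiv0\pmod 3$ and $\Delta_n=0$ for $i-j\le n<i+j$, then
$$\Lambda_i-\ell_k=(-1)^jD_j\big(\Phi_{i,j}+O(\delta)\big),$$
where
$$\Phi_{i,j}=\begin{cases}\Delta_{i+j}-\sigma^2\Delta_{i-j-1},&j\equiv0\pmod3,\\ \Delta_{i+j}+\sigma\Delta_{i-j-1},&j\equiv1\pmod3,\\ -\sigma\Delta_{i+j}-\sigma^2\Delta_{i-j-1},&j\equiv2\pmod3.\end{cases}$$
\end{lemma}

\begin{proof}
We may take $i=0$. Let bars refer to $\theta(\om_k)$. Since $H'(t)=-\frac89+O(t)$, iterating \eqref{e.rec} yields
\begin{align*}
R_0^+-\bar R_0^+&=\tfrac13\delta\,(-\tfrac89\delta)^j\,\bar e_0\cdots\bar e_{j-1}\,(\Delta_j+O(\delta)),\\
R_{-1}^--\bar R_{-1}^-&=\tfrac13\delta\,(-\tfrac89\delta)^j\,\bar e_{-1}\cdots\bar e_{-j}\,(\Delta_{-j-1}+O(\delta)).
\end{align*}
The two products of weights are $(1,1)$, $(1,r^{-1})$, $(r,1)$ for $j\equiv0,1,2$. Insert this in \eqref{e.Lambda} and use $S'(t)=1+O(t)$.
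\end{proof}

\begin{corollary}\label{c.test}
Let $\theta$ consist of blocks separated by $1_2$.
\begin{enumerate}
\item[(i)] If $\Delta_i=0$ for $i\le4$ and all later blocks have length at least $2k+2$, then
$$m(\theta)=\Lambda_0=\ell_k+D_5(1+\sigma e_5+O(\delta)).$$
In particular, $m_k=\ell_k+D_5(1+O(\delta))$.
\item[(ii)] If $(n_i)$ has period $10$, $\Delta_i=0$ for $|i|\le4$ and $n_5=2k+4$, then
$$m(\theta)=\ell_k+D_4(\sigma^2-\sigma^4+O(\delta)).$$
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemmas \ref{l.crit} and \ref{l.comp}. In (i), the critical ends give the values $\Lambda_3,\Lambda_0,\Lambda_{-3},\dots$. We have $\Phi_{3,2}=\Phi_{0,5}=-(1+\sigma e_5)$ with $|e_5|\le\sigma$. So $\Lambda_3<\ell_k$, and $\Lambda_0$ has the stated value. For $i\le-3$ we have $\Phi_{i,6}=0$, so $\Lambda_i-\ell_k=O(\delta D_6)$ uniformly in $i$. The word $\gamma_k$ is the case $e_5=0$.

In (ii), the critical values are $\Lambda_{-3},\Lambda_0,\Lambda_3$. Here $\Phi_{-3,1}=\Phi_{0,4}=\sigma^2-\sigma^4$ and $\Phi_{3,2}=\sigma^4-1$. Hence $\Lambda_{\pm3}<\ell_k<\Lambda_0$.
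\end{proof}

\section{Replication mechanism for $\gamma_k$}\label{s.rep}

The next statement is a quantitative version, for large $k$, of the Replication Lemma of \cite{LMMV}. By Corollary \ref{c.test}(ii), the constant $\sigma^2-\sigma^4$ cannot be increased.

\begin{lemma}[Replication]\label{l.rep}
Fix $0<t<\sigma^2-\sigma^4$, and let $k$ be large in terms of $t$. Suppose that $m(\theta)\le\ell_k+tD_4$ and that $\theta$ has consecutive blocks $-3,\dots,2$ with $\Delta_{-3}=\dots=\Delta_2=0$. Then $\Delta_i=0$ for all $i\le4$.
\end{lemma}

\begin{proof}
For $j\le3$, Lemma \ref{l.comp} gives $(-1)^j\Phi_{i,j}\le O(\delta)$ whenever it applies. From $(i,j)=(3,0),(-3,0),(0,3)$ we obtain
$$\Delta_3\le O(\delta),\qquad-\Delta_{-4}\le O(\delta),\qquad\Delta_3-\sigma^2\Delta_{-4}\geq-O(\delta).$$
Thus $\Delta_3$ and $\Delta_{-4}$ are $O(\delta)$. They vanish because the $\bar e_i$ are isolated in $\mathcal W$.

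Next, $(i,j)=(3,1),(-3,1)$ give in the same way $\Delta_4\geq0$ and $\Delta_{-5}\geq0$, while $(i,j)=(0,4)$ gives $\Delta_4+\sigma\Delta_{-5}\le t+O(\delta)$. We have $\bar e_4=\bar e_{-5}=-\sigma$, and the next larger element of $\mathcal W$ is $-\sigma^3$. If $\Delta_4$ or $\Delta_{-5}$ were positive, it would be at least $\sigma-\sigma^3$, contrary to the choice of $t$. So both vanish.

Finally, $(i,j)=(-3,2)$ gives $e_{-6}\geq1$. By \eqref{e.first}, the inequality $\Lambda'_{-6}\le m(\theta)$ gives $e_{-6}+\sigma^3\le1+\sigma+O(\delta)$. Hence $e_{-6}=1$, that is, $\Delta_{-6}=0$.

The blocks $-6,\dots,-1$ now satisfy the hypothesis of the lemma, and we iterate.
\end{proof}

\section{Markov fractions and their gaps}\label{s.gaps}

\subsection{The tree of edges}

The material of this subsection and the next is essentially known \cite{DLP,Sp}. We include the short proofs. For a rational number $\mu$ with denominator $q$, put $E_\mu(z)=\mu-1/(q^2(z-\mu))$.

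We construct open intervals $(\alpha,\beta)$, called \emph{edges}, whose endpoints are rationals with denominators $a,b$ and whose length $d$ satisfies
\begin{equation}\label{e.edge}
d\le1,\qquad d(3-d)=a^{-2}+b^{-2},\qquad E_\alpha,E_\beta\in\PSL.
\end{equation}
The initial edges are $(n,n+1)$, $n\in\Z$. Given an edge, define the integer $c=ab(3-d)$. It satisfies $2ab\le c<3ab$ and $a^2+b^2+c^2=3abc$. The \emph{child} of the edge is
$$\nu=\alpha+\frac b{ac}=\beta-\frac a{bc}.$$
If $E(z)=\nu-1/(c^2(z-\nu))$, then $E_\beta EE_\alpha(z)=z+3$, as one checks at $z=\infty,\alpha,\beta-3$. So $E\in\PSL$. It follows that $\nu$ has denominator $c$ and that $(\alpha,\nu)$ and $(\nu,\beta)$ satisfy \eqref{e.edge}. We declare them to be edges, with \emph{heavy} endpoint $\nu$; the other endpoint is \emph{light}.

The endpoints of edges are the \emph{Markov fractions}. Their denominators are Markov numbers, and the whole construction is invariant under $z\mapsto-z$. The edges containing a given irrational number form a nested sequence, its \emph{path}.

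To a Markov fraction $\mu$ with denominator $q$ we attach
$$s=\sqrt{9-4q^{-2}},\qquad\xi=\frac{3-s}2,\qquad\eta=q(3-\xi),\qquad w=\frac1{9q^2},$$
adding the subscript $\mu$ when needed. The number $\eta>2.6\,q$ is a quadratic unit with trace $3q$, and
$$\xi(3-\xi)=q^{-2},\qquad \xi=\frac1{q\eta},\qquad \eta^{-2}=\frac{\xi}{3-\xi},\qquad\frac1{3q^2}<\xi<\frac{0.4}{q^2}.$$
The \emph{gap} of $\mu$ is $I_\mu=(\mu-\xi,\mu+\xi)$.

Let $G(t)=\frac12(1-\sqrt{1-4t})=t+t^2+2t^3+\cdots$, a series with positive integer coefficients. For an edge $(\alpha,\beta)$ with child $\nu$, the definitions give
\begin{equation}\label{e.G}
\begin{gathered}
\xi_\alpha=3G(w_\alpha),\qquad\beta-\alpha=3G(w_\alpha+w_\beta),\\
w_\nu=\frac{w_\alpha w_\beta}{(1-G(w_\alpha+w_\beta))^2},\qquad w_\beta=\frac{w_\alpha w_\nu}{G(w_\alpha+w_\nu)^2},
\end{gathered}
\end{equation}
and the last formula also holds with $\alpha,\beta$ exchanged. In particular $\beta-\alpha>\xi_\alpha+\xi_\beta$. Any two Markov fractions are joined by a chain of adjacent edges, so the closed gaps are pairwise disjoint. Moreover, $(d-\xi_\alpha)(3-d-\xi_\alpha)=b^{-2}$, whence
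\begin{equation}\label{e.near}
|z-\beta|<b^{-2}\quad\text{for all }z\in(\alpha,\beta)\setminus I_\alpha,
\end{equation}
and symmetrically with the two endpoints exchanged.

\subsection{The neighbours of a Markov fraction}\label{ss.fan}

In the coordinate $u=z-\mu$, the element $z\mapsto E_\mu(z-3)$ of $\PSL$ becomes
$$g(u)=\frac1{q^2(3-u)}.$$
Its fixed points are $\xi$ and $\xi^*=3-\xi$. The map $\varphi(u)=(u-\xi)/(u-\xi^*)$ satisfies $\varphi\circ g=\eta^{-2}\varphi$, so that
\begin{equation}\label{e.gn}
g^n(u)=\xi-\frac{s\,\eta^{-2n}\varphi(u)}{1-\eta^{-2n}\varphi(u)}.
\end{equation}
On $[-1,1]$ we have $|\varphi|\le1$ and $\varphi'=O(1)$, hence $(g^n)'=O(\eta^{-2n})$ for $n\geq1$, with absolute constants.

Let $(\mu,\beta_0)$ be the largest edge with left endpoint $\mu$, and let $\beta_{j+1}$ be the child of $(\mu,\beta_j)$. The lengths $d_j=\beta_j-\mu$ satisfy $d_{j+1}=g(d_j)$. With $Y_j=-\varphi(d_j)\in(0,1)$, we therefore have
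\begin{equation}\label{e.fan}
Y_j=\eta^{-2j}Y_0,\qquad\beta_j=\mu+\xi+\frac{sY_j}{1+Y_j},\qquad w_{\beta_j}=\frac{s^2Y_j}{9(1+Y_j)^2}.
\end{equation}
The denominator $b_0$ of $\beta_0$ is at most $q$. The number $\zeta=qb_0(\xi^*-d_0)=b_0\eta-qb_0d_0$ is an algebraic integer of $\Q(\eta)$, with conjugate $\bar\zeta=qb_0(\xi-d_0)$. Since $(d_0-\xi)(\xi^*-d_0)=b_0^{-2}$,
\begin{equation}\label{e.zeta}
Y_0=q^2/\zeta^2,\qquad\zeta\bar\zeta=-q^2,\qquad|\zeta|,|\bar\zeta|\le3q^2.
\end{equation}

\subsection{Points inside a gap}

\begin{definition}
For $\tau>0$, let $Z(\tau)$ be the set of irrational numbers $z$ for which there is an irrational $z^*$ with $|z-z^*|\geq3-\tau$ and $|f(z)-f(z^*)|\le3+\tau$ for all $f\in\PSL$.
\end{definition}

This set is invariant under $z\mapsto z+1$ and $z\mapsto-z$. The next lemma shows that a point of $Z(\tau)$ inside a gap is the image of a similar point under a strong contraction.

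\begin{lemma}\label{l.gap}
Let $\tau\le1/100$, let $\mu$ be a Markov fraction with denominator $q$, and let $\mu\pm u\in Z(\tau)$ with $0<u<\xi$. Then $u>1/(4q^2)$. Moreover, $u=g^n(u')$ for some $n\geq1$ and some $u'$ satisfying, with the same sign,
$$\mu\pm u'\in Z(5\tau),\qquad|u'+\xi|\le5\tau,\qquad\eta^{-2n-2}\le\tau.$$
Consequently $\eta^{-2n}\le\tau^{1/2}$ and, with absolute constants,
\begin{equation}\label{e.depth}
\xi-u=\tfrac23s\,\xi\,\eta^{-2n}+O(\tau^{3/2})=O(\tau).
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, take the sign $+$. Write $z^*=\mu+v$, $u_j=g^{-j}(u)$ and $v_j=g^{-j}(v)$, where $g^{-1}(t)=3-1/(q^2t)$. Then $|u_j-v_j|\le3+\tau$ for all $j$. For $j=1$ this reads $|u-v|\le(3+\tau)q^2u|v|$. As $|v|<3.41$, we get $u>1/(4q^2)$.

Suppose first that $4q^2\tau>1$. Then $u_1<\xi<2\tau$ and $|v_1-3|<2\tau$, so $u_1\geq v_1-3-\tau>-3\tau$. Also $\eta^{-2}<\tau$. Hence $n=1$ and $u'=u_1$ have the required properties.

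Suppose now that $4q^2\tau\le1$. Then $u>\tau$, so $v>3$ or $v<0$. Since $\varphi$ takes the values $\eta^{-2},1,\eta^2$ at $0,\infty,3$, we have $\eta^{-2}<\varphi(v)<\eta^2$. For $j\geq1$, the numbers $f_j=v_j-\xi^*=s/(\eta^{2j}\varphi(v)-1)$ thus satisfy
$$f_j>s\,\eta^{-2j-2},\qquad f_{j+1}<f_j.$$
As $0<\varphi(u)<\eta^{-2}$ and $u$ is irrational, there is $n\geq1$ with $\eta^{-2}<\varphi(u_n)<1$, which means that $u_n<0$. The inequalities $v_n-u_n\le3+\tau$ and $u_{n+1}-v_{n+1}\le3+\tau$ become
$$|u_n|\le\xi+\tau-f_n,\qquad\frac{\xi\xi^*}{|u_n|}\le\xi^*+f_{n+1}+\tau.$$
The second one implies $|u_n|\geq\xi-\eta^{-2}(f_{n+1}+\tau)$. Since $\eta^2>6$, we obtain
$$f_n-\tau\le\xi-|u_n|\le\tfrac16(f_n+\tau).$$
Therefore $f_n<2\tau$, $|u_n+\xi|\le\tau$ and $v_n-u_n\geq3-\tau$. Also $\eta^{-2n-2}<f_n/s<\tau$. So we may take $u'=u_n$.

In both cases $\eta^{-2n}\le\eta^{-n-1}\le\tau^{1/2}$. Finally, \eqref{e.depth} follows from \eqref{e.gn}, because $\varphi(u')=\varphi(-\xi)+O(\tau)=\frac23\xi+O(\tau)$ and $\xi<3\eta^{-2}$.
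\end{proof}

\section{The fractional part of $1/(\lambda-3)$}\label{s.frac}

In this section we are given a \emph{sequence} of words $\theta$ with
$$m(\theta)=\lambda_0(\theta)=3+\eps,\qquad\eps>0,\qquad\eps\to0.$$
Let $x,y$ be as in \eqref{e.perron} and put $x'=y-3$. Then
\begin{equation}\label{e.xx}
x,x'\in Z(\eps),\qquad x'-x=\eps.
\end{equation}

\subsection{Asymptotic expansions}

To avoid extracting subsequences repeatedly, we fix a non-principal ultrafilter on the index set. All objects are sequences, with the index omitted, unless they are called \emph{fixed}. Implied constants are fixed. Limits are taken along the ultrafilter, and a relation is said to hold if it holds on a set of indices in the ultrafilter. Thus a sequence of positive integers is either fixed or tends to infinity.

The \emph{exponent} of a real sequence $z$ is
$$\ex(z)=\lim\frac{\log|z|}{\log(1/\eps)}\in[-\infty,+\infty].$$
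The \emph{size} of a Markov fraction is the exponent of its denominator.

A \emph{system of monomials} is a multiplicative group of sequences of finite exponent, containing the fixed nonzero rationals, in which the sum of two elements of the same exponent is either zero or an element of that exponent. Given such a system, we call $z$ \emph{expandable} if, for every fixed $T$, there is a sum $\Sigma$ of a fixed number of monomials with $\ex(z-\Sigma)<-T$.

For fixed $t>-T$, let $[z]_t$ be the sum of the terms of $\Sigma$ of exponent $t$. This \emph{component} is zero or a monomial. It does not depend on $\Sigma$, because a sum of monomials with distinct exponents has the exponent of its largest term. It is additive in $z$, and it vanishes when $\ex(z)<t$.

The expandable sequences form a ring $\cE$, which contains every sequence of exponent $-\infty$. Truncation shows that a fixed convergent power series with rational coefficients, evaluated at elements of $\cE$ of negative exponent, has its value in $\cE$. If $z\in\cE$ has finite exponent $t$, then $z=[z]_t(1-z')$ with $z'\in\cE$ and $\ex(z')<0$. Hence $1/z\in\cE$.

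\subsection{Two cases}

Let $J_0$ be the first edge on the path of $x$ whose heavy endpoint has denominator at least $\eps^{-1/10}$. Let $J_0\subset J_1\subset J_2\subset\cdots$ be its successive ancestors. Since $c<3ab$, for each fixed $j$ the edge $J_j$ exists and its heavy endpoint has size in $[2^{-j}/10,\,1/5]$. In each of the following two cases we define a base point $\alpha$, a set $U$ of sequences and a system of monomials.

\smallskip
\emph{Case A: for every fixed $j$, both endpoints of $J_j$ have positive size.}
The size of a child is the sum of the sizes of the endpoints of its edge. Passing from $J_j$ to $J_{j+1}$ is therefore one step of the subtractive Euclidean algorithm on the two sizes. This algorithm never reaches $0$, so the sizes have irrational ratio. Also, an endpoint can remain light for only finitely many steps. Consequently, for each fixed $j$ there is a fixed $j'$ with $\overline{J_j}\subset J_{j'}$.

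Write $J_0=(\alpha,\beta)$. Let $U$ be the set of sequences lying in $J_j$ for some fixed $j$. The monomials are the sequences $c\,w_\alpha^iw_\beta^{i'}$ with fixed $c\in\Q^*$ and fixed $i,i'\in\Z$. They form a system because the exponent determines $(i,i')$.

\smallskip
\emph{Case B: for some fixed $j$, the light endpoint $\alpha$ of $J_j$ has size $0$.}
Let $a$ be the denominator of $\alpha$, and put
$$K=\Q(\eta_\alpha)=\Q(\sqrt{9a^2-4}),\qquad U=\{z:\ex(\operatorname{dist}(z,I_\alpha))<0\}.$$
Note that $a$ and $K$ may vary with the index.

Call a sequence $c$ of algebraic numbers of bounded degree \emph{tame} if its absolute logarithmic height satisfies $h(c)=o(\log(1/\eps))$. We use the elementary properties of heights \cite[\S\S1.5--1.6]{BG}. Tame sequences are closed under the field operations and under conjugation. If $c\neq0$ has degree $n$, then $|\log|c||\le nh(c)$ (Liouville's inequality), and $Nc$ is an algebraic integer for some positive integer $N\le e^{nh(c)}$. In particular,
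\begin{equation}\label{e.liouville}
\text{a tame sequence is zero or has exponent }0.
\end{equation}

The monomials are the sequences $c\,\eta_\alpha^l$ of finite exponent, where $c\in K^*$ is tame and $l$ is a sequence of integers. Since $h(\eta_\alpha^l)=\frac12|\log\eta_\alpha^l|$, a monomial of exponent $0$ is tame. Together with \eqref{e.liouville}, this shows that the monomials form a system. The sequences $\eta_\alpha$, $s_\alpha$, $\xi_\alpha$ are tame. In Case B, $\beta_j$ and $Y_j$ always refer to \S\ref{ss.fan} with $\mu=\alpha$. By \eqref{e.zeta}, $Y_0$ is tame as well.

\begin{lemma}\label{l.U}
In both cases:
\begin{enumerate}
\item[(i)] $x\in U$, and $z+O(\eps)\in U$ whenever $z\in U$;
\item[(ii)] if a gap $I_\mu$ meets $U$, then $\overline{I_\mu}\subset U$;
\item[(iii)] if $\mu\in U$ is a Markov fraction of finite size, then $\mu-\alpha$, $\xi_\mu$ and $\eta_\mu^{-2n}$ are expandable, for every sequence of integers $n\geq1$.
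\end{enumerate}
\end{lemma}

\begin{proof}
Call a Markov fraction $\mu$ \emph{good} if its size is positive and finite and $\mu-\alpha,\,w_\mu\in\cE$. A good fraction satisfies (iii). Indeed, $\xi_\mu$ and $\eta_\mu^{-2}$ are power series in $w_\mu$, and $\eta_\mu^{-2n}$ has exponent $-\infty$ unless $n$ is fixed.

If both endpoints of an edge are good, then so is every Markov fraction $\mu$ of finite size inside it. To see this, note that each subdivision increases the size of the heavy endpoint by at least the smaller of the two original sizes. So $\mu$ is reached by a fixed number of subdivisions, and \eqref{e.G} applies at each of them.

In Case A, the endpoints of $J_0$ are good. By \eqref{e.G} and induction, so are those of each $J_j$ with $j$ fixed. This proves (iii). Now let $\overline{J_j}\subset J_{j'}$. If $I_\mu$ meets $J_j$, then $\mu\in\overline{J_j}$ and $\overline{I_\mu}\subset J_{j'}$, because closed gaps are disjoint. This proves (ii). The gaps of the endpoints of $J_{j'}$ miss $J_j$, and their radii have exponent at least $-2/5$. This proves (i).

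In Case B, (i) follows from \eqref{e.near}, and (ii) and (iii) are clear for $\mu=\alpha$. By symmetry, assume $\mu>\alpha$. Since $\ex(Y_0)=0$, \eqref{e.fan} shows that any $z\in U$ with $z>\alpha+\xi_\alpha$ lies in some $(\beta_{j+1},\beta_j]$ with $\ex(Y_{j+1})<0$. As $\ex(\eta_\alpha)=0$, we have $j\geq1$, and $Y_{j-1},Y_j,Y_{j+1}$ have the same exponent. In particular $\beta_{j-1}\in U$. If $z\in I_\mu$, then $\overline{I_\mu}\subset(\alpha,\beta_{j-1})$, which proves (ii). If $z=\mu$ has finite size, then so has $\beta_j$. By \eqref{e.fan}, $Y_j$ and $Y_{j+1}$ are then monomials of negative exponent, and $\beta_j,\beta_{j+1}$ are good. Since $(\beta_{j+1},\beta_j)$ is an edge, $\mu$ is good.
\end{proof}

\begin{lemma}\label{l.expand}
If $z\in U\cap Z(C\eps)$ for some fixed $C$, then $z-\alpha\in\cE$. In particular, $\eps$ and $1/\eps$ are expandable.
\end{lemma}

\begin{proof}
We show by induction on the fixed integer $N\geq0$ that $z-\alpha\in\cE+O(\eps^{N/2})$ for all such $z$ and $C$. For $N=0$ this holds because $z-\alpha$ is bounded.

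Assume it for $N$. Take the first edge on the path of $z$ whose heavy endpoint $\nu$ has denominator at least $\eps^{-N-1}$, and let $\mu$ be its light endpoint. Both have finite size. If $z\notin I_\mu$, then $|z-\nu|<\eps^{2N+2}$ by \eqref{e.near}. So $\nu\in U$, and we conclude by Lemma \ref{l.U}(iii).

If $z\in I_\mu$, then $\overline{I_\mu}\subset U$, and Lemma \ref{l.gap} gives $z=\mu\pm g^n(u')$. The point $\mu\pm u'$ lies in $Z(5C\eps)$ and within $O(\eps)$ of an endpoint of $I_\mu$, hence in $U$. By induction and Lemma \ref{l.U}(iii), $u'=u''+O(\eps^{N/2})$ with $u''\in\cE$ and $|u''|\le1$; for $N=0$ we take $u''=0$. By \eqref{e.gn} and Lemma \ref{l.U}(iii), $g^n(u'')\in\cE$. Since $(g^n)'=O(\eps^{1/2})$ on $[-1,1]$, we get $g^n(u')=g^n(u'')+O(\eps^{(N+1)/2})$. This completes the induction.

The last assertion follows from \eqref{e.xx} and Lemma \ref{l.U}(i).
\end{proof}

\subsection{Monomials are close to rational numbers}

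\begin{lemma}\label{l.pisot}
In Case A, let $A_j$ and $B_j$ be the values of $1/w$ at the light and the heavy endpoint of $J_j$. For all fixed $j\geq0$ and $p,t\in\Z$, we have $\|B_j^pA_j^t\|\to0$.
\end{lemma}

\begin{proof}
The numbers $A_j,B_j$ are integers of positive exponent, so the claim is clear if $pt\geq0$. We argue by induction on $N=\max(p,t)$, for all $j$ at once. The case $N\le0$ has just been covered.

Write $\{A_{j+1},B_{j+1}\}=\{A_j,C\}$. By \eqref{e.G},
$$B_j^pA_j^t=C^pA_j^{p+t}\big(1-G(A_j^{-1}+C^{-1})\big)^{2p}.$$
The last factor is a power series in $A_j^{-1}$ and $C^{-1}$ with integer coefficients. Up to $o(1)$, the product $B_j^pA_j^t$ is thus a fixed integer combination of finitely many terms $C^{p'}A_j^{t'}$ with $p'\le p$ and $t'\le p+t$.

If $p<0<t=N$, all these terms have $\max(p',t')<N$, and the induction hypothesis applies.

If $t<0<p=N$, the only terms not yet covered are $C^NA_j^{t'}$ with $t'<0$. When $A_j=B_{j+1}$, they belong to the case just treated. When $A_j=A_{j+1}$, they are of the present type with $j+1$ in place of $j$, and we repeat the argument. The repetition stops because an endpoint remains light for only finitely many steps.
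\end{proof}

\begin{lemma}[Arithmetic restriction]\label{l.field}
Let $\chi$ be a fixed real irrational algebraic number such that $\|1/\eps-\chi\|$ has negative exponent. Then Case B holds and $\chi\in K$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.expand}, $1/\eps$ is a sum of a fixed number of monomials and a term of negative exponent. In Case A, Lemma \ref{l.pisot} would give $\|N/\eps\|\to0$ for some fixed integer $N\geq1$. Then $N\chi\in\Z$, which is false.

So Case B holds. A monomial $c\,\eta_\alpha^l$ of exponent $t>0$ differs from its trace by its conjugate $\bar c\,\eta_\alpha^{-l}$, which has exponent $-t$. The trace is a rational number whose denominator has exponent $0$, because $c$ is tame and $\eta_\alpha$ is a unit. Monomials of exponent $0$ are tame elements of $K$. We conclude that
$$\ex(\chi-R-c_0)<0,$$
where $c_0\in K$ is tame and $R$ is rational with denominator of exponent $0$. This inequality gives $\ex(R)\le0$, so $R$ is tame. Hence $\chi-R-c_0$ is tame, and it vanishes by \eqref{e.liouville}.
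\end{proof}

\begin{proof}[Proof of Theorem \ref{t.B}]
The number $\chi$ is irrational. A sequence of counterexamples tending to $3$ would therefore contradict Lemma \ref{l.field}.
\end{proof}

\section{Local uniqueness for $\gamma_k$}\label{s.unique}

\subsection{Ruling out the other Markov numbers}

\begin{lemma}\label{l.two}
There is a constant $C$ with the following property. If $k\geq C$, $m(\theta)=\lambda_0(\theta)$ and $|m(\theta)-\ell_k|\le\delta^3$, then, up to transposition, position $0$ is the first letter of a block of length at least $2k-C$.
\end{lemma}

\begin{proof}
Otherwise, choose a counterexample $(k,\theta)$ for each $C=1,2,\dots$, and apply Section \ref{s.frac} to this sequence. By Lemma \ref{l.ell},
$$\eps=\tfrac83\rho^{-4k-3}+O(\eps^2)\asymp\delta,\qquad\Big\|\frac1\eps+\frac1{3\rho^3}\Big\|=O(\eps).$$
Lemma \ref{l.field} shows that Case B holds with $K=\Q(\sqrt2)$. We write $s,\xi,\eta$ for the quantities attached to $\alpha$. The unit $\eta$ is a power $\rho^f$ with $f\geq1$, and $\rho^i$ is tame for $0\le i<f$. So $\rho^{-4k-3}$ is a monomial, and
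\begin{equation}\label{e.lead}
[\eps]_{-1}=\tfrac83\rho^{-4k-3}.
\end{equation}

By Lemma \ref{l.gap}, $x$ and $x'$ are at distance at least $1/(4a^2)$ from $\alpha$. Since $a$ has exponent $0$, they lie on the same side of $\alpha$. Replacing $(x,x',\alpha)$ by $(-x',-x,-\alpha)$ if necessary, we assume in Steps 1--3 that they lie on the right. Put $p=\alpha+\xi$.

\smallskip
\emph{Step 1: a valuation.}
The number $9a^2-4=(3a-2)(3a+2)$ is a power of $2$ only for $a=2$. If $a\neq2$, let $\mathfrak p$ be a prime of $\Z[\sqrt2]$ above an odd prime factor of $9a^2-4$; then $\mathfrak p\nmid 6a$. If $a=2$, let $\mathfrak p=(\sqrt2)$. Write $\ord$ for the valuation at $\mathfrak p$. In both cases,
$$\ord(s)>0,\qquad\ord(3)=\ord(\eta)=\ord(2\xi)=\ord(Y_j)=0.$$
Here we used $2\xi=2/(a\eta)$ and \eqref{e.zeta}. For $a=2$, note that an integer of $K$ of norm $-4$ is twice a unit.

Let $\cI\subset\cE$ be the ring of expandable sequences of exponent at most $0$ all of whose components have $\ord\geq0$. It contains $s$ and $1/3$. It is stable under substitution of elements of negative exponent into fixed convergent power series with integer coefficients. The components of an element of $s^i\cI$ have valuation at least $i\ord(s)$.

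\smallskip
\emph{Step 2: the components of exponent $-1$.}
Let $z\in\{x,x'\}$, so that $z-p\in\cE$ by Lemma \ref{l.expand}. We claim that
\begin{equation}\label{e.val1}
\ord([z-p]_{-1})\geq\ord(s).
\end{equation}
For $z=p$ this is trivial, and for $z<p$ it follows from \eqref{e.depth}. Otherwise $z$ lies in an edge $J=(\beta_{j+1},\beta_j)$ with $\ex(Y_j)<0$. If $\ex(Y_j)=-\infty$, then $[z-p]_{-1}=0$. So suppose that $\ex(Y_j)$ is finite, and put $p_J=\beta_{j+1}+\xi_{\beta_{j+1}}$. By \eqref{e.fan} and \eqref{e.G},
$$w_{\beta_j},\,w_{\beta_{j+1}}\in s^2\cI,\qquad p_J-p\in s\cI.$$
It is therefore enough to prove the stronger estimate
\begin{equation}\label{e.val4}
\ord([z-p_J]_{-1})\geq4\ord(s).
\end{equation}

Let $\nu$ be the child of $J$. By \eqref{e.G}, $w_\nu\in s^4\cI$. For either endpoint $\beta$ of $J$, the distance from $\nu$ to $I_\beta$ is $3G(w_\beta+w_\nu)-3G(w_\beta)\in w_\nu\cI$. Any other Markov fraction of finite size in $J$ is reached by a fixed number of subdivisions, and it is the child of an edge having at least one endpoint inside $J$. Induction with \eqref{e.G} gives
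$$w_\mu\in s^4\cI,\qquad\mu-p_J\in s^4\cI$$
for all Markov fractions $\mu\in J$ of finite size. It follows that, for every $\mu\in\overline J$ of finite size, the endpoints of $I_\mu$ which lie in $J$ belong to $p_J+s^4\cI$.

Now follow the path of $z$ beyond $J$ until the heavy denominator is at least $1/\eps$. By \eqref{e.near}, there are two possibilities. The first is that $z$ is within $\eps^2$ of a Markov fraction of finite size in $J$, and then \eqref{e.val4} holds. The second is that $z\in I_\mu$ for some $\mu\in\overline J$ of finite size. By \eqref{e.depth}, $z$ then differs from an endpoint of $I_\mu$ lying in $J$ by
$$\pm\tfrac23s_\mu\xi_\mu\eta_\mu^{-2n}+O(\eps^{3/2}),\qquad n\geq1.$$
Here $s_\mu\in\cI$ and $\xi_\mu,\eta_\mu^{-2}\in w_\mu\cI\subset s^2\cI$. So the main term lies in $s^4\cI$ if $n$ is fixed, and it has exponent $-\infty$ otherwise. This proves \eqref{e.val4}, and with it \eqref{e.val1}.

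\smallskip
\emph{Step 3: the position of $x$.}
Since $\eps=x'-x$, \eqref{e.lead} and \eqref{e.val1} give $\ord(8)>0$. By the choice of $\mathfrak p$, this means that $a=2$. Then $s=2\sqrt2$, so
$$\ord([\eps]_{-1})=6<12=4\ord(s).$$
If $x$ and $x'$ lay in the same edge $(\beta_{j+1},\beta_j)$, we would have $\eps<sY_j$. Then $\ex(Y_j)$ would be finite, and \eqref{e.val4} would contradict the last display.

Thus either $x\le p$, or $x<\beta_j<x'$ for some $j$. In the first case $x=p+O(\eps)$ by \eqref{e.depth}. In the second, let $b$ be the denominator of $\beta_j$. Lemma \ref{l.gap} gives $\eps>\beta_j-x>1/(4b^2)$, and \eqref{e.near} gives $\beta_j-p<b^{-2}<4\eps$. Again $x=p+O(\eps)$.

\smallskip
Since $\alpha$ is a half-integer, the endpoints of $I_\alpha$ lie in $\Z\pm\sqrt2$. We return to the original $x\in(-1,0)$ and $y=x+3+\eps$. Up to $O(\delta)$, the pair $(x,y)$ equals $(\sqrt2-2,\rho)$ or $(1-\sqrt2,4-\sqrt2)$. So $\theta_0=2$, and transposition, which replaces $(x,y)$ by $(2-y,2-x)$, exchanges the two possibilities. In the first one, $\theta_{-1}=1$ and $y=\rho+O(\delta)$. Position $0$ then begins a block of length at least $2k-O(1)$, contrary to the choice of the sequence.
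\end{proof}

\subsection{The central blocks}

\begin{lemma}[Local uniqueness]\label{l.unique}
There is $c>0$ such that the following holds for all large $k$. If $m(\theta)=\lambda_0(\theta)$ and $|m(\theta)-\ell_k|\le c\delta^3$, then, up to transposition,
$$\theta=\dots1_22_{2k+1}1_22_{2k+2}1_22_{2k}1_22^*2_{2k}1_22_{2k+2}1_22_{2k}1_2\dots,$$
that is, $\Delta_i=0$ for $-3\le i\le2$.
\end{lemma}

\begin{proof}
We first make an elementary remark. Let $n\in\{1,2\}$, and let $X,X'\in\mathcal W$ be such that $X-X'$ is within a sufficiently small absolute constant of $1-r^n$. Then $(X,X')=(1,r^n)$. Indeed, $X\neq X'$, so the ratio of $|X-X'|$ to $\max(|X|,|X'|)$ lies in $[1-\sigma,1+\sigma]$. This maximum is thus a power of $\sigma$ lying between $0.8$ and $1.5$, hence equal to $1$. As $-1\notin\mathcal W$ and $X>X'$, we get $X=1$. Then $X'=r^n$ because $r^n$ is isolated in $\mathcal W$.

By Lemmas \ref{l.two} and \ref{l.long}, we may assume that $m(\theta)=\Lambda_0$ and apply Lemma \ref{l.comp} with $i=0$. For $j\le2$, it gives $\Phi_{0,j}=O(c+\delta)$ as soon as $\Delta_n=0$ for $-j\le n<j$. Now
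\begin{align*}
\Phi_{0,0}&=(e_0-r^2e_{-1})-(1-r),\\
r^{-1}\Phi_{0,1}&=(r^{-1}e_1-e_{-2})-(1-r),\\
\Phi_{0,2}&=(re_2-r^2e_{-3})-(1-r^2).
\end{align*}
If $c$ is small, the remark gives successively $\Delta_0=\Delta_{-1}=0$, then $\Delta_1=\Delta_{-2}=0$, and then $\Delta_2=\Delta_{-3}=0$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.proof}

Fix $0<t<\sigma^2-\sigma^4$ and let $k$ be large. Let $\theta$ be a periodic word with $m(\theta)\in(\ell_k-c\delta^3,\ell_k+tD_4)$, shifted so that $m(\theta)=\lambda_0(\theta)$. Since $D_4\asymp\delta^5$, Lemmas \ref{l.unique} and \ref{l.rep} show that $\theta$ or its transpose agrees with $\theta(\om_k)$ on a half-line. Two periodic words that agree on a half-line are equal, so $m(\theta)=\ell_k$. By the density of periodic values in $L$,
$$L\cap(\ell_k-c\delta^3,\ \ell_k+tD_4)=\{\ell_k\}.$$
Thus $\ell_k$ is isolated in $L$. Let $\ell'_k$ be the next larger element of $L$. Since $t$ is arbitrary, Corollary \ref{c.test} gives
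$$\ell_k'-\ell_k\sim(\sigma^2-\sigma^4)D_4,\qquad m_k-\ell_k\sim D_5.$$
As $D_5=o(D_4)$, we have $\ell_k<m_k<\ell_k'$, and hence $m_k\in M\setminus L$, for all large $k$.

By Lemma \ref{l.ell}, $m_k-3\sim\frac83\rho\delta$. Therefore
$$D_j\sim\frac{\rho\,(m_k-3)}{2\sqrt2}\Big(\frac{m_k-3}{3\rho}\Big)^j.$$
Together with $\sigma^2-\sigma^4=4\sqrt2\rho^{-6}$, this yields the two asymptotic formulas of the theorem.

It remains to bound the dimension. Let $N=\lfloor k/\log k\rfloor$, and consider the words of Corollary \ref{c.test}(i) with $2k+2\le n_i\le2k+1+N$ for all $i\geq5$. Their Markov values lie in $(\ell_k,\ell_k')$ and equal $\Lambda_0$. By \eqref{e.rec} and \eqref{e.Lambda}, $\Lambda_0$ is a nonconstant M\"obius function of $R_5^+$. The number $R_5^+$ ranges over the attractor of the $N$ contractions
$$u\mapsto r^{n+1}H(u),\qquad2k+2\le n\le2k+1+N,$$
of $[-\frac1{10},\frac1{10}]$. On this interval $0.24<H<0.42$ and $\sigma<|H'|<1$. So the contractions have disjoint images, and their derivatives are at least $\sigma^{2k+N+3}$ in absolute value. The standard lower bound for such attractors \cite[Chapter 9]{Fa} gives
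$$\dim_H\big(M\cap(\ell_k,\ell_k')\big)\geq\frac{\log N}{(2k+N+3)\log(1/\sigma)}=(1-o(1))\frac{\log k}{4k\log\rho}.$$
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{CZ} P. Corvaja and U. Zannier, \emph{Diophantine equations with power sums and universal Hilbert sets}, Indag. Math. (N.S.) \textbf{9} (1998), 317--332.

\bibitem{CF} T. W. Cusick and M. E. Flahive, \emph{The Markoff and Lagrange spectra}, Math. Surveys Monogr. 30, American Mathematical Society, 1989.

\bibitem{DLP} J.-M. Dr\'ezet and J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\mathbb P_2$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 193--243.

\bibitem{EGMR} H. Erazo, R. Guti\'errez-Romo, C. G. Moreira and S. Roma\~na, \emph{Fractal dimensions of the Markov and Lagrange spectra near $3$}, J. Eur. Math. Soc. \textbf{28} (2026), 3983--4046.

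\bibitem{ELMMV} H. Erazo, D. Lima, C. Matheus, C. G. Moreira and S. Vieira, \emph{$\inf(M\setminus L)=3$}, arXiv:2411.06933.

\bibitem{Fa} K. Falconer, \emph{Fractal geometry}, 2nd ed., Wiley, 2003.

\bibitem{Fr} G. A. Freiman, \emph{Non-coincidence of the Markov and Lagrange spectra}, Mat. Zametki \textbf{3} (1968), 195--200.

\bibitem{Fl} M. E. Gbur (Flahive), \emph{Accumulation points of the Lagrange and Markov spectra}, Monatsh. Math. \textbf{84} (1977), 91--108.

\bibitem{LMMV} D. Lima, C. Matheus, C. G. Moreira and S. Vieira, \emph{$M\setminus L$ near $3$}, Mosc. Math. J. \textbf{21} (2021), 767--788; arXiv:1904.00269.

\bibitem{MM} C. Matheus and C. G. Moreira, \emph{Fractal geometry of the complement of Lagrange spectrum in Markov spectrum}, Comment. Math. Helv. \textbf{95} (2020), 593--633.

\bibitem{Mc} G. McShane, \emph{Simple geodesics and a series constant over Teichm\"uller space}, Invent. Math. \textbf{132} (1998), 607--632.

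\bibitem{Sp} B. Springborn, \emph{The worst approximable rational numbers}, J. Number Theory \textbf{263} (2024); arXiv:2209.15542.

\bibitem{Ve} A. P. Veselov, \emph{Markov fractions and the slopes of the exceptional bundles on $\mathbb P^2$}, arXiv:2501.06779.

\end{thebibliography}

\end{document}
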